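# A Short Proof that Graph Fibrations Induce Maps of Dynamical Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeVille and Lerman showed that every fibration of networks of manifolds induces a map between the associated continuous time dynamical systems. We deduce their theorem, in full generality, from one equality of maps between finite sets. No auxiliary lemma is needed. When the phase spaces have positive dimension, this equality is also necessary for the conclusion.

*Mathematics Subject Classification:* 34C14; 37C10

## 1 Introduction

A simple way to find solutions of a large system of differential equations is to set some of the unknowns equal and hope that the equations collapse to a smaller system. For systems organized by a directed graph, this works whenever the identification comes from a *graph fibration* (Definition 3.1). The precise statement, for arbitrary manifolds and arbitrary open subsystems, is the main theorem of DeVille and Lerman [3, Theorem 3.11]. In this paper we prove it by a single substitution.

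The theorem grew out of the work of Golubitsky, Pivato, Stewart and Török on synchrony in coupled cell networks [5, 11], and it has several proofs. The one in [3] makes phase spaces into a functor, builds interconnection and pullback from universal properties, and ends with a diagram chase. A groupoid-invariant version is in [4]. Lerman and Spivak [8] and Lerman [7] recover the theorem from general results on double categories of open systems.

The shortest earlier proof that we know is due to Nijholt, Rink and Sanders [9, Theorem 4.3], who treat groupoid-invariant systems on vector spaces (see [6] for an extension to hypernetworks). They introduce an isomorphism between the input spaces of a node and of its image, and prove that it intertwines the two input projections. They then note that it intertwines the two response functions, and combine these identities along a solution. The same two identities are the two squares of diagram (3.3) in [3].

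Our proof needs neither identity. The isomorphism of input spaces enters them only to be cancelled, and the cancellation can be done on the edges of the graph, before any phase space appears. We use only that

- a node runs the same open system as its image, by the definition of the pullback, and
- the lift of an edge starts at a node lying over the source of that edge.

The saving over [3, 7, 8] is considerable. The saving over [9] is modest: that proof is already short and depends on the same property of graph maps. We claim a shorter argument, not a new mechanism. The principle that a node behaves like its image is familiar in distributed computing from Angluin [1] and Boldi and Vigna [2]. Writing a network vector field with shared response functions and separate index maps, as we do in (3.2), is the practice of Rink and Sanders [10].

An example shows the whole argument. Consider the two systems

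$$
\begin{aligned}
\dot y_1&=f(y_1,y_3), &\qquad\qquad \dot x_p&=f(x_p,x_q),\\
\dot y_2&=f(y_2,y_3), & \dot x_q&=g(x_q,x_p,x_p),\\
\dot y_3&=g(y_3,y_1,y_2), & \dot x_r&=h(x_r,x_q).
\end{aligned}
\tag{1.1}
$$

Let $\varphi$ send the indices $1,2,3$ to $p,p,q$. The substitution $y_a=x_{\varphi(a)}$ turns the equation for $y_a$ into the equation for $x_{\varphi(a)}$, symbol for symbol. Hence it carries solutions of the right-hand system to solutions of the left-hand one.

Section 2 fixes the definitions. In Section 3 we prove the theorem (Theorem 3.4) and a converse, and we close with examples.

## 2 Definitions

A *dynamical system* is a pair $(M,X)$ of a manifold and a smooth vector field on it. A *map of dynamical systems* $(M,X)\to(N,Y)$ is a smooth map $F\colon M\to N$ with $DF\circ X=Y\circ F$. The notions below are those of [3], written out on points.

### 2.1 Networks and their phase spaces

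**Definition 2.1.** A *graph* $G$ has a finite set of nodes $G_0$, a finite set of edges $G_1$, and source and target maps $\mathfrak s,\mathfrak t\colon G_1\to G_0$. A *map of graphs* sends nodes to nodes and edges to edges, and commutes with $\mathfrak s$ and $\mathfrak t$.

A *network of manifolds* $(G,\mathcal P)$ is a graph with a manifold $\mathcal P(a)$ attached to each node $a$. A *map of networks* $\varphi\colon(G,\mathcal P)\to(G',\mathcal P')$ is a map of graphs such that $\mathcal P'(\varphi(a))=\mathcal P(a)$ for all $a\in G_0$.

We treat a point of a product as a function on the index set. Thus $x\circ\sigma$ is the tuple with entries $x_{\sigma(c)}$. A tangent vector to a product is a tuple of tangent vectors, and the same notation applies to it.

**Definition 2.2** (total phase space). Set $\mathbb PG=\prod_{a\in G_0}\mathcal P(a)$. A map of networks $\varphi$ induces a map $\mathbb P\varphi\colon\mathbb PG'\to\mathbb PG$, whose $a$-th component is the projection to the factor $\varphi(a)$. The differential of a projection is the corresponding projection of tangent vectors, so

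$$
\mathbb P\varphi(x)=x\circ\varphi,\qquad D\mathbb P\varphi(v)=v\circ\varphi. \tag{2.1}
$$

### 2.2 Open systems and interconnection

**Definition 2.3** (inputs). The set of *inputs* of a node $a$ is $I(a)=\{a\}\sqcup\mathfrak t^{-1}(a)$. The map

$$
\xi_a\colon I(a)\to G_0,\qquad \xi_a(a)=a,\qquad \xi_a(e)=\mathfrak s(e)\ \text{ for } e\in\mathfrak t^{-1}(a),
$$

records the node from which each input is read. We put $\mathbb PI(a)=\prod_{c\in I(a)}\mathcal P(\xi_a(c))$.

**Definition 2.4** (interconnection). An *open system* at $a$ is a smooth map $w_a\colon\mathbb PI(a)\to T\mathcal P(a)$ with $w_a(u)\in T_{u_a}\mathcal P(a)$ for all $u$. Let $\mathrm{Ctrl}(G,\mathcal P)$ be the vector space of families $w=(w_a)_{a\in G_0}$ of open systems. The *interconnection* $\mathscr I(w)$ of such a family is given by

$$
\mathscr I(w)(y)_a=w_a(y\circ\xi_a),\qquad y\in\mathbb PG. \tag{2.2}
$$

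The right side is smooth in $y$ and lies in $T_{y_a}\mathcal P(a)$. So $\mathscr I(w)$ is a vector field on $\mathbb PG$.

**Remark 2.5.** Our $I(a)$ is the vertex set of the input tree of [3], and (2.2) is the interconnection map of [3, Theorem 2.32]. The formula displayed in that theorem has $\mathbb Pj_a$ where $\mathbb P\xi_a$ is meant, as the examples following it confirm.

## 3 From fibrations to maps of dynamical systems

**Definition 3.1** ([2, 3]). A map of networks $\varphi\colon(G,\mathcal P)\to(G',\mathcal P')$ is a *fibration* if, for each node $a$ of $G$, every edge $e'$ with target $\varphi(a)$ is the image of exactly one edge with target $a$. That edge is the *lift* of $e'$ at $a$. We write

$$
\ell_a\colon I(\varphi(a))\to I(a)
$$

for the map that sends $\varphi(a)$ to $a$ and each edge to its lift.

**Definition 3.2** (pullback). Given a fibration $\varphi$ and a family $w'\in\mathrm{Ctrl}(G',\mathcal P')$, set

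$$
(\varphi^*w')_a(u)=w'_{\varphi(a)}(u\circ\ell_a),\qquad u\in\mathbb PI(a). \tag{3.1}
$$

The tuple $u\circ\ell_a$ belongs to $\mathbb PI(\varphi(a))$, because $\mathcal P(a)=\mathcal P'(\varphi(a))$ and $\mathcal P(\mathfrak s(e))=\mathcal P'(\mathfrak s(\varphi(e)))$ for every edge $e$. The right side of (3.1) is smooth in $u$, linear in $w'$, and lies in $T_{u_a}\mathcal P(a)$. Hence $\varphi^*$ is a linear map $\mathrm{Ctrl}(G',\mathcal P')\to\mathrm{Ctrl}(G,\mathcal P)$. Read together, the definitions (2.2) and (3.1) say that

$$
\mathscr I(\varphi^*w')(y)_a=w'_{\varphi(a)}(y\circ\xi_a\circ\ell_a). \tag{3.2}
$$

**Remark 3.3.** In the proof of [3, Theorem 3.8] the pullback is defined as $D\mathbb P(\varphi|_{\{a\}})\circ w'_{\varphi(a)}\circ(\mathbb P\varphi_a)^{-1}$. The leftmost factor is the identity of $T\mathcal P(a)$ and the rightmost is $u\mapsto u\circ\ell_a$, so this agrees with (3.1).

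We now prove the theorem. The fibration need not be injective or surjective, and the open systems need not have any symmetry.

**Theorem 3.4** (DeVille and Lerman). *Let $\varphi\colon(G,\mathcal P)\to(G',\mathcal P')$ be a fibration, and write $\mathscr I$, $\mathscr I'$ for the interconnection maps of the two networks. Then for every $w'\in\mathrm{Ctrl}(G',\mathcal P')$,*

$$
\mathscr I(\varphi^*w')\circ\mathbb P\varphi=D\mathbb P\varphi\circ\mathscr I'(w'). \tag{3.3}
$$

*That is, $\mathbb P\varphi$ is a map of dynamical systems from $(\mathbb PG',\mathscr I'(w'))$ to $(\mathbb PG,\mathscr I(\varphi^*w'))$.*

*Proof.* Let $a\in G_0$ and $b=\varphi(a)$. We have

$$
\varphi\circ\xi_a\circ\ell_a=\xi_b, \tag{3.4}
$$

since both sides fix $b$, and both send an edge $e'$ with lift $e$ to $\varphi(\mathfrak s(e))=\mathfrak s(e')$. For $x\in\mathbb PG'$, substituting $y=x\circ\varphi$ in (3.2) therefore gives

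$$
\mathscr I(\varphi^*w')(x\circ\varphi)_a=w'_b(x\circ\xi_b)=\mathscr I'(w')(x)_b .
$$

By (2.1), this is the $a$-th component of (3.3) at $x$. ∎

The functor of [3, Corollary 3.12] follows at once. Let $\mathsf{DSN}$ be the category of triples $(G,\mathcal P,w)$ with $w\in\mathrm{Ctrl}(G,\mathcal P)$. A morphism $(G',\mathcal P',w')\to(G,\mathcal P,w)$ is a fibration $\varphi\colon(G,\mathcal P)\to(G',\mathcal P')$ with $\varphi^*w'=w$. Morphisms compose: lifting along $\psi\circ\varphi$ is lifting along $\psi$ and then along $\varphi$, so $(\psi\circ\varphi)^*=\varphi^*\circ\psi^*$ by (3.1).

**Corollary 3.5.** *The assignments $(G,\mathcal P,w)\mapsto(\mathbb PG,\mathscr I(w))$ and $\varphi\mapsto\mathbb P\varphi$ define a functor from $\mathsf{DSN}$ to the category of dynamical systems.*

*Proof.* Theorem 3.4 shows that morphisms go to morphisms. By (2.1), $\mathbb P(\mathrm{id})=\mathrm{id}$ and $\mathbb P(\psi\circ\varphi)=\mathbb P\varphi\circ\mathbb P\psi$. ∎

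**Remark 3.6.** In the setting of [9], groupoid invariance forces the response functions on $G$ to be the pullbacks of those on $G'$. The intertwining statement of [9, Theorem 4.3] is thus a special case of Theorem 3.4.

Apart from the definitions, the proof of Theorem 3.4 used only (3.4). We next show that (3.4) is equivalent to the conclusion, so it cannot be replaced by a weaker condition. The argument adapts the usual proof, by test functions, that robust synchrony implies balance (see [11] and [9, Theorem 4.1]).

**Proposition 3.7.** *Let $(G,\mathcal P)$ and $(G',\mathcal P')$ be networks of nonempty manifolds of positive dimension. Let $\varphi$ be a pair of maps $G_0\to G'_0$ and $G_1\to G'_1$, not assumed to commute with $\mathfrak s$. Suppose that for all nodes $a$ and edges $e$ of $G$,*

1) *$\varphi$ maps $\mathfrak t^{-1}(a)$ bijectively onto $\mathfrak t^{-1}(\varphi(a))$,*

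2) *$\mathcal P'(\varphi(a))=\mathcal P(a)$ and $\mathcal P'(\mathfrak s(\varphi(e)))=\mathcal P(\mathfrak s(e))$,*

*so that $\mathbb P\varphi$, $\ell_a$ and $\varphi^*$ are still defined. Then (3.3) holds for every $w'$ if and only if (3.4) holds for every $a$, that is, if and only if $\varphi$ is a fibration.*

*Proof.* Evaluated at the image of an edge $e\in\mathfrak t^{-1}(a)$, equation (3.4) reads $\varphi(\mathfrak s(e))=\mathfrak s(\varphi(e))$. So it holds for every $a$ exactly when $\varphi$ is a fibration, and in that case Theorem 3.4 applies.

Suppose instead that the nodes $m=\varphi(\mathfrak s(e))$ and $n=\mathfrak s(\varphi(e))$ differ for some edge $e$. Put $a=\mathfrak t(e)$ and $b=\varphi(a)$. By 2), the nodes $m$ and $n$ carry the same manifold $N$. Choose a point $x\in\mathbb PG'$ with $x_m\ne x_n$, a smooth function $\chi$ on $N$ with $\chi(x_m)=1$ and $\chi(x_n)=0$, and a vector field $Y$ on $\mathcal P'(b)$ with $Y(x_b)\neq0$. Let

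$$
w'_b(u)=\chi(u_{\varphi(e)})\,Y(u_b),
$$

and let $w'$ vanish at all other nodes. By (3.2), the left side of (3.3) at $x$ has $a$-th component $\chi(x_m)Y(x_b)\ne0$. The right side has $a$-th component $\chi(x_n)Y(x_b)=0$. ∎

**Example 3.8.** The systems (1.1) live on the graphs with edges

$$
G\colon\ \ 3\to1,\quad 3\to2,\quad 1\xrightarrow{\alpha}3,\quad 2\xrightarrow{\beta}3,
\qquad\qquad
G'\colon\ \ q\to p,\quad p\xrightarrow{\alpha'}q,\quad p\xrightarrow{\beta'}q,\quad q\to r.
$$

Extend $\varphi$ to edges by sending $3\to1$ and $3\to2$ to $q\to p$, and $\alpha,\beta$ to $\alpha',\beta'$. This is a fibration that is neither injective nor surjective. The map $\xi_3\circ\ell_3$ sends the inputs $(q,\alpha',\beta')$ to the nodes $(3,1,2)$, and $\varphi$ sends these to $(q,p,p)$, as (3.4) requires. These two triples are the argument lists of $g$ in (1.1). We have $\varphi^*(f,g,h)=(f,f,g)$, and the resulting map of dynamical systems is

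$$
(x_p,x_q,x_r)\mapsto(x_p,x_p,x_q).
$$

**Example 3.9.** In Example 3.8, take every phase space to be $\mathbb R$ and replace the edge $3\to2$ by an edge $1\to2$, still sent to $q\to p$. Conditions 1) and 2) of Proposition 3.7 continue to hold, but (3.4) fails at the node $2$. The second equation becomes $\dot y_2=f(y_2,y_1)$, and the substitution produces $f(x_p,x_p)$ where $f(x_p,x_q)$ is needed.
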